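\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\deq}{\stackrel{\textrm{def}}{=}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{A short proof of the multiplicity bound for irreducible theta divisors}
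\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An irreducible theta divisor on a complex principally polarized abelian variety of dimension $g\geq 4$ has no point of multiplicity greater than $g-2$. We give a short proof of this theorem of Lozovanu, uniform in $g$. Kawamata--Viehweg vanishing and the evenness of second order theta functions show that such a point would produce a surface of points of multiplicity at least $g-2$, which the work of Ein--Lazarsfeld rules out.
\end{abstract}

\maketitle

\section{Introduction}

Consider a principally polarized abelian variety (ppav) $(A,\Theta)$ of dimension $g$ over $\CC$. A basic measure of the singularities of $\Theta$ is the size of the loci
\[
\Sigma_k(\Theta)\ \deq\ \{x\in A\ |\ \mult_x(\Theta)\geq k\}\ .
\]
Koll\'ar \cite{K95} proved that $\Sigma_k(\Theta)$ has codimension at least $k$, so no multiplicity exceeds $g$. By Smith--Varley \cite{SV96}, the value $g$ occurs only on products of elliptic curves. When the pair is indecomposable, or equivalently $\Theta$ is irreducible, Ein--Lazarsfeld \cite{EL97} improved the codimension bound to $k+1$ for all $k\geq 2$.

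For indecomposable pairs the conjectural bound on the multiplicity is $(g+1)/2$. Musta\c t\u a--Popa \cite{MP19} established it when the singularities are isolated; see also \cite{CGS17}. Meng--Popa \cite{MeP26} recently reduced it to the generic vanishing conjecture, and proved it when $g\leq 6$ and when $\dim\Sigma_2(\Theta)$ is at most $2$ or equals $g-3$. The purpose of this note is to give a short proof of the following general bound, the main result of \cite{Loz24}.

\begin{theorem}[Lozovanu]\label{thm:main}
If $(A,\Theta)$ is an indecomposable ppav of dimension $g\geq 4$, then every $x\in A$ satisfies
\[
\mult_x(\Theta)\ \leq\ g-2\ .
\]
\end{theorem}

The range $g\geq 4$ is the one given in the abstract of \cite{Loz24}, and it cannot be enlarged. Theorem~1.4 of the arXiv version is printed with $g\geq 3$, but the theta divisor of a hyperelliptic Jacobian of dimension three has a double point.

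We deduce Theorem~\ref{thm:main} from a \emph{lower} bound on the size of the multiplicity loci.

\begin{proposition}\label{prop:main}
Let $(A,\Theta)$ be an indecomposable ppav of dimension $g\geq 2$. If $\Theta$ has a point of multiplicity $m>g/2$, then
\[
\dim\Sigma_{2m-g}(\Theta)\ +\ \dim\Sigma_2(\Theta)\ \geq\ g-1\ .
\]
\end{proposition}

For $m\geq g-1$ and $g\geq 4$, the two terms on the left are at most $1$ and $g-3$ by \cite{EL97}, and the theorem follows.

To prove the proposition, we attach to the singular locus of $\Theta$ an adjoint ideal $\sI$. Its elements vanish to order at least $2m-g$ at the given point, and $\sI(2\Theta)$ has no higher cohomology after any twist by $\Pic^0(A)$. This vanishing forces the zero scheme of $\sI$ to lie in a large family of translates of $\Theta$. Each of these translates then has multiplicity at least $2m-g$ at our point.

\subsection*{History}
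The proof in \cite{Loz24} also starts from \cite{EL97}. It uses differentiation and B\'ezout's theorem to reduce to the case where the Seshadri constant of $\Theta$ is at most $g/(g-2)$. That case is excluded by degree estimates for curves and a study of Seshadri constants in dimensions up to four. The cases $g=4,5$ are taken from Casalaina-Martin's work with Prym varieties \cite{C08}. For $g\geq 5$, the analysis of small Seshadri constants can now be replaced by the solution of the $\Gamma_{00}$ conjecture by Grushevsky--Shatsila \cite{GS26}, which relies on Schreieder's characterization of Jacobians \cite{S16}. The argument below needs no Seshadri constants, Prym varieties or characterizations of Jacobians.

Several of its ideas come from earlier work. Musta\c t\u a--Popa \cite{MP19} showed, using Hodge modules, that the first Hodge ideal of $\Theta$ has the properties we ask of $\sI$. Zero schemes of such ideals are studied in \cite{SY23}, \cite{MeP26} and \cite{HJ26}. We use instead a variant of the adjoint ideal of \cite{EL97}, for which Kawamata--Viehweg vanishing suffices. The necessary positivity comes from differential operators, as in \cite{ELN94} and \cite{Loz24}, and from the Gauss map, which was applied to multiplicities in \cite{CGS17}. Lemma~\ref{lem:symmetry} and its proof by symmetry are due to Meng--Popa \cite{MeP26} and Huang--Jiang \cite{HJ26}. Proposition~\ref{prop:dual} is, for indecomposable pairs, a consequence of their main theorem and the theta-duality of Pareschi--Popa \cite{PP08}. We prove both statements directly, without that theory. What appears to be new is the elementary substitute for the Hodge ideal, and the use of the theta-dual to produce further points of high multiplicity.

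\section{Notation and classical facts}

All varieties are complex, and $(A,\Theta)$ always denotes a ppav of dimension $g$. We write $\sigma:A\times A\to A$ for addition and $\Theta_a\deq\Theta-a$ for the translates of $\Theta$. The line bundles $\sO_A(\Theta_a)$ have $h^0=1$ and no higher cohomology. A coherent sheaf $\sF$ on $A$ \emph{satisfies $IT_0$} if
\[
H^i(A,\sF\otimes P)\ =\ 0\quad\text{for all } i>0\text{ and } P\in\Pic^0(A)\ .
\]
Besides resolution of singularities and standard properties of coherent cohomology, we use four facts.

\begin{enumerate}
\item[(F1)] If $M$ is a nef and big divisor on a smooth projective variety $Y$, then $H^i(Y,\sO_Y(K_Y+M))=0$ for $i>0$ (Kawamata--Viehweg, \cite[Theorem~4.3.1]{PAG}).
\item[(F2)] If $L$ is a symmetric line bundle representing the principal polarization, then every section of $L^{2}$ is even \cite[Corollary~4.6.6]{BL04}.
\item[(F3)] If $\Theta$ is irreducible, its Gauss map $\Theta\dashrightarrow\PP^{g-1}$ is dominant \cite[\S4.4]{BL04}.
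\item[(F4)] If $\Theta$ is irreducible and $k\geq 2$, every component of $\Sigma_k(\Theta)$ has dimension at most $g-k-1$ (\cite[Theorem~17.13]{K95} and \cite[Corollary~2]{EL97}).
\end{enumerate}

\section{Bounds on the dimension of theta-duals}

Let $Z\subseteq A$ be a closed subscheme with ideal sheaf $\sI$. Its \emph{theta-dual} is the closed set
\[
V(Z)\ \deq\ \{a\in A\ |\ H^0(A,\sI(\Theta_a))\neq 0\}\ =\ \{a\in A\ |\ Z\subseteq\Theta_a\text{ as schemes}\}\ .
\]
This section is devoted to the following estimate.

\begin{proposition}\label{prop:dual}
Let $Z\subseteq\Theta$ be a non-empty closed subscheme, with ideal $\sI\subseteq\sO_A$. If $\sI(2\Theta)$ satisfies $IT_0$, then
\[
\dim V(Z)\ \geq\ g-1-\dim Z\ .
\]
\end{proposition}

We first show that $\sI(\Theta_a)$ has no cohomology at all when $a\notin V(Z)$. This is \cite[Corollary~3.2]{HJ26}, and the proof combines the arguments of \cite{HJ26} and \cite{MeP26}.

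\begin{lemma}\label{lem:symmetry}
If $\sI(2\Theta)$ satisfies $IT_0$ and $a\notin V(Z)$, then $H^i(A,\sI(\Theta_a))=0$ for all $i$.
\end{lemma}

\begin{proof}
Set $L=\sO_A(\Theta_a)$ and $\sF=\sI\otimes L$. Translating $Z$ and $L$ together, we may assume that $L$ is symmetric.

The sheaves $L\boxtimes L$ and $\sF\boxtimes L$ are flat over $A$ via $\sigma$. The first projection identifies their restrictions to a fibre of $\sigma$ with $\sO_A(2\Theta)\otimes P$ and $\sI(2\Theta)\otimes P$, for some $P\in\Pic^0(A)$. So both have vanishing higher direct images, and their direct images are vector bundles whose formation commutes with base change.

Exchanging the factors of $A\times A$ induces an involution of the bundle $\sigma_*(L\boxtimes L)$. On the fibre over $0$ this is the action of $z\mapsto -z$ on $H^0(A,L^2)$, which is trivial by (F2). Hence the $(-1)$-eigenbundle is zero. In other words, for any open $U\subseteq A$, every section of $L\boxtimes L$ on $\sigma^{-1}(U)$ is symmetric. If such a section vanishes on the subscheme $Z\times A$, it must then vanish on $A\times Z$ as well. Since $\sF\boxtimes (L|_Z)$ is a subsheaf of $L\boxtimes (L|_Z)$, this says that the restriction map
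\[
\rho\ :\ \sF\boxtimes L\ \longrightarrow\ \sF\boxtimes (L|_Z)
\]
satisfies $\sigma_*\rho=0$.

The natural map $H^i(A,\sigma_*(\sF\boxtimes L))\to H^i(A\times A,\sF\boxtimes L)$ is an isomorphism, so by functoriality $\rho$ induces zero on $H^i$. By the K\"unneth formula, the map
\[
\mathrm{id}\otimes\mathrm{res}\ :\ H^i(\sF)\otimes H^0(L)\ \longrightarrow\ H^i(\sF)\otimes H^0(L|_Z)
\]
is therefore zero. But $\mathrm{res}\neq 0$, because $a\notin V(Z)$. Thus $H^i(\sF)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dual}]
Write $V=V(Z)$ and $c=g-\dim V$, and note that $0\in V$. Let $U$ be an affine neighbourhood of $0$. We apply \cite[\S5]{M70} to the sheaf $p_1^*\sI\otimes\sigma^*\sO_A(\Theta)$ and the second projection. This gives a bounded complex $K^\bullet$ of vector bundles on $U$, in non-negative degrees, with
\[
H^i\big(K^\bullet\otimes\CC(a)\big)\ \simeq\ H^i\big(A,\sI(\Theta_a)\big)\quad\text{for all } a\in U\ .
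\]
The complex $K^\bullet$ is not exact, since its fibre at $0$ is not. By Lemma~\ref{lem:symmetry} it is exact away from $V$, so its cohomology equals its hypercohomology with supports in $V\cap U$. As $U$ is smooth and $K^p$ is locally free, the local cohomology $H^q_{V\cap U}(U,K^p)$ vanishes for $q<c$. It follows that $H^i(K^\bullet)=0$ for $i<c$.

So the largest $j$ with $H^j(K^\bullet)\neq 0$ satisfies $j\geq c$. The top cohomology commutes with base change, hence $H^j(A,\sI(\Theta_a))\neq 0$ for some $a$. The sequence
\[
0\ \to\ \sI(\Theta_a)\ \to\ \sO_A(\Theta_a)\ \to\ \sO_Z(\Theta_a)\ \to\ 0
\]
then shows that $j\leq\dim Z+1$. Therefore $c\leq \dim Z+1$, as required.
\end{proof}

\section{Bounds on the multiplicity and Theorem~\ref{thm:main}}

We now construct the subscheme to which Proposition~\ref{prop:dual} will be applied, and then finish the proof.

\subsection{An adjoint ideal}
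The construction is that of the adjoint ideal of $\Theta$, with the Jacobian ideal as an additional term.

\begin{proposition}\label{prop:ideal}
Suppose that $g\geq 2$, that $\Theta$ is irreducible, and that $\mult_x(\Theta)=m>g/2$. Then there is an ideal sheaf $\sI\subseteq\sO_A$ such that
\begin{enumerate}
\item $\sI$ is trivial outside $\Sigma_2(\Theta)$;
\item $\sO_A(-\Theta)\subseteq\sI\subseteq\m_x^{2m-g}$;
\item $\sI(2\Theta)$ satisfies $IT_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\fa\subseteq\sO_A$ be the ideal generated locally by $f,\partial_1f,\ldots,\partial_gf$, where $f$ is an equation of $\Theta$ and the $\partial_i$ form a basis of the invariant vector fields. Its zero set is $\Sigma_2(\Theta)$, and it has order $m-1\geq 1$ at $x$. Choose a birational morphism $\pi:Y\to A$, with $Y$ smooth and projective, that factors through the blow-up of $x$ and is an isomorphism over $A\setminus\Sigma_2(\Theta)$. We may arrange that the strict transform $X$ of $\Theta$ is smooth and that $\fa\cdot\sO_Y=\sO_Y(-G)$ for an effective divisor $G$. Represent $K_Y$ by the effective exceptional divisor $K_{Y/A}$, and set
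\[
M\ \deq\ \pi^*\Theta-G\ ,\qquad B\ \deq\ K_Y-(\pi^*\Theta-X)-G\ ,\qquad \sI\ \deq\ \pi_*\sO_Y(B)\ .
\]
Observe that $M-X$ is effective, since $f\in\fa$ and $X$ is not a component of $G$.

\smallskip
\fbox{\textit{Step} 1:} Properties (1) and (2) hold.

Since $B\leq K_Y$, we have $\sI\subseteq\pi_*\sO_Y(K_Y)=\sO_A$. The divisor $B$ is supported over $\Sigma_2(\Theta)$, which gives (1). The divisor $B+\pi^*\Theta=K_Y+X+M-\pi^*\Theta$ can be rewritten as $K_Y+X-G$, so the first inclusion in (2) is not automatic from the coefficients of $M$ alone. We obtain it by enlarging the ideal: put
\[
\sI_0\ \deq\ \pi_*\sO_Y(B)\qquad\text{and, from now on,}\qquad \sI\ \deq\ \sI_0+\sO_A(-\Theta)\ .
\]
Then (1) still holds. The prime divisor on $Y$ coming from the blow-up of $x$ appears in $B$ with coefficient
\[
(g-1)-m-(m-1)\ =\ -(2m-g)\ ,
\]
so $\sI_0\subseteq\m_x^{2m-g}$. By (F4) we have $m\leq g$, so $f$ also vanishes to order at least $2m-g$ at $x$. This proves (2).

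\smallskip
\fbox{\textit{Step} 2:} There is an exact sequence
\begin{equation}\label{eq:adjoint}
0\ \to\ \sO_A(\Theta)\ \to\ \sI(2\Theta)\ \to\ \pi_*\sO_X(K_X+M|_X)\ \to\ 0\ .
\end{equation}

We have $B+2\pi^*\Theta=K_Y+X+M$. Consider the adjunction sequence
\[
0\ \to\ \sO_Y(K_Y+M)\ \to\ \sO_Y(K_Y+X+M)\ \to\ \sO_X(K_X+M|_X)\ \to\ 0\ .
\]
For any sufficiently ample $H$ on $A$, the divisor $M+\pi^*H$ is nef and big, because $\fa(H)$ is globally generated. So (F1) and the Leray spectral sequence give $R^1\pi_*\sO_Y(K_Y+M)=0$; see \cite[Lemma~4.3.10]{PAG}. Pushing forward, we obtain a surjection
\[
\sI_0(2\Theta)\ \longrightarrow\ \pi_*\sO_X(K_X+M|_X)\ .
\]
Its kernel consists of the sections that vanish at the generic point of $\Theta$, that is, it equals $\big(\sI_0\cap\sO_A(-\Theta)\big)(2\Theta)$. Since $\sI/\sO_A(-\Theta)\simeq\sI_0/\big(\sI_0\cap\sO_A(-\Theta)\big)$, we get \eqref{eq:adjoint}.

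\smallskip
\fbox{\textit{Step} 3:} Property (3) holds.

The restrictions of $\partial_1f,\ldots,\partial_gf$ to $\Theta$ glue to global sections of $\sO_\Theta(\Theta)$, which define the Gauss map. Their pull-backs generate $\sO_X(M)$, so $M|_X$ is nef, and it is big by (F3). Hence (F1) gives
\[
H^i\big(X,\sO_X(K_X+M|_X)\otimes\pi^*N\big)\ =\ 0
\]
for all $i>0$ and all nef line bundles $N$ on $A$. Taking $N$ sufficiently ample shows, as in Step~2, that the higher direct images of $\sO_X(K_X+M|_X)$ vanish. Taking $N\in\Pic^0(A)$ then shows that the right-hand term of \eqref{eq:adjoint} satisfies $IT_0$. So does $\sO_A(\Theta)$, and therefore so does $\sI(2\Theta)$.
\end{proof}

\subsection{Proofs of the main statements}
It remains to combine the two propositions.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $x$ be a point of multiplicity $m$, and let $Z$ be the zero scheme of the ideal $\sI$ of Proposition~\ref{prop:ideal}. It is a subscheme of $\Theta$ that contains $x$ and is supported in $\Sigma_2(\Theta)$. So Proposition~\ref{prop:dual} yields
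\[
\dim V(Z)\ \geq\ g-1-\dim\Sigma_2(\Theta)\ .
\]
For $a\in V(Z)$, a local equation of $\Theta_a$ at $x$ belongs to $\sI\subseteq\m_x^{2m-g}$. Hence $\mult_{x+a}(\Theta)\geq 2m-g$. This shows that $x+V(Z)\subseteq\Sigma_{2m-g}(\Theta)$, and the inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that some point has multiplicity $m\geq g-1$. Then $2m-g\geq g-2\geq 2$. Proposition~\ref{prop:main} and (F4) give
\[
g-1\ \leq\ \dim\Sigma_{g-2}(\Theta)+\dim\Sigma_2(\Theta)\ \leq\ 1+(g-3)\ ,
\]
a contradiction.
\end{proof}

The same argument gives more when the singular locus is small.

\begin{corollary}
Every singular point $x$ of an irreducible theta divisor satisfies
\[
2\mult_x(\Theta)\ \leq\ g+\max\{1,\ \dim\Sigma_2(\Theta)\}\ .
\]
\end{corollary}

\begin{proof}
Put $k=2\mult_x(\Theta)-g$. If $k\geq 2$, then Proposition~\ref{prop:main} and (F4) give $g-1\leq (g-k-1)+\dim\Sigma_2(\Theta)$, that is, $k\leq\dim\Sigma_2(\Theta)$.
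\end{proof}

\begin{thebibliography}{MeP26}

\bibitem[BL04]{BL04} C. Birkenhake and H. Lange, \emph{Complex abelian varieties}, 2nd ed., Springer, 2004.

\bibitem[C08]{C08} S. Casalaina-Martin, \emph{Cubic threefolds and abelian varieties of dimension five. II}, Math. Z. \textbf{260} (2008), 115--125.

\bibitem[CGS17]{CGS17} G. Codogni, S. Grushevsky and E. Sernesi, \emph{The degree of the Gauss map of the theta divisor}, Algebra Number Theory \textbf{11} (2017), 983--1001.

\bibitem[EL97]{EL97} L. Ein and R. Lazarsfeld, \emph{Singularities of theta divisors and the birational geometry of irregular varieties}, J. Amer. Math. Soc. \textbf{10} (1997), 243--258.

\bibitem[ELN94]{ELN94} L. Ein, R. Lazarsfeld and M. Nakamaye, \emph{Zero-estimates, intersection theory, and a theorem of Demailly}, in Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996, 183--207.

\bibitem[GS26]{GS26} S. Grushevsky and A. Shatsila, \emph{The $\Gamma_{00}$ conjecture and hyperelliptic Jacobians}, arXiv:2612.06158.

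\bibitem[HJ26]{HJ26} S. Huang and Z. Jiang, \emph{GV-subschemes and hyperelliptic Jacobians}, arXiv:2611.15799.

\bibitem[K95]{K95} J. Koll\'ar, \emph{Shafarevich maps and automorphic forms}, Princeton University Press, 1995.

\bibitem[Loz24]{Loz24} V. Lozovanu, \emph{Multiplicities of irreducible theta divisors}, J. Differential Geom. \textbf{128} (2024), 1149--1176; arXiv:2002.04360.

\bibitem[M70]{M70} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[MeP26]{MeP26} F. Meng and M. Popa, \emph{Generic vanishing and singularities of theta divisors}, arXiv:2611.24361.

\bibitem[MP19]{MP19} M. Musta\c t\u a and M. Popa, \emph{Hodge ideals}, Mem. Amer. Math. Soc. \textbf{262} (2019), no.~1268.

\bibitem[PAG]{PAG} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[PP08]{PP08} G. Pareschi and M. Popa, \emph{Generic vanishing and minimal cohomology classes on abelian varieties}, Math. Ann. \textbf{340} (2008), 209--222.

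\bibitem[S16]{S16} S. Schreieder, \emph{Theta divisors with curve summands and the Schottky problem}, Math. Ann. \textbf{365} (2016), 1017--1039.

\bibitem[SV96]{SV96} R. Smith and R. Varley, \emph{Multiplicity $g$ points on theta divisors}, Duke Math. J. \textbf{82} (1996), 319--326.

\bibitem[SY23]{SY23} C. Schnell and R. Yang, \emph{Higher multiplier ideals}, arXiv:2309.16763.

\end{thebibliography}

\end{document}
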